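# HYDRODYNAMIC FREQUENCIES AS EXACT LOWER BOUNDS FOR TRAPPED CONDENSATES OF ANY SIZE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hydrodynamic laws for the surface and scissors oscillations of a trapped condensate are derived for infinitely many atoms. I prove that, in the full Gross-Pitaevskii theory, they are strict lower bounds for every atom number, repulsive coupling and trap anisotropy. The bounds come with an explicit correction that makes them exact both for the ideal gas and in the Thomas-Fermi limit. They imply that the moment of inertia always lies below its hydrodynamic value.

## A. Introduction

Superfluid hydrodynamics predicts, for a harmonically trapped condensate [1–3],

$$
\omega^2=\ell\,\omega_\perp^2,\qquad \omega^2=\omega_x^2+\omega_y^2,\qquad \Theta=\epsilon^2\Theta_{rig}. \tag{1}
$$

These are the surface dispersion law, the scissors frequency and the moment of inertia, with $\epsilon=(\omega_x^2-\omega_y^2)/(\omega_x^2+\omega_y^2)$. All three neglect the quantum pressure, which is important near the edge of any finite cloud.

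At finite atom number $N$, sum rules [2] and variational methods [4] bound the frequencies from above. Corrections at large $N$ have been studied by boundary-layer methods [5], and the limiting eigenvalue problem is analysed in [6]. Numerical work indicates that the surface and scissors frequencies approach (1) from above [6–8], as in the recent study of the scissors mode in [9]. I know of no proof of this, nor of a sharp lower bound valid for all $N$.

Set $\hbar$ and the atomic mass equal to 1. Let $c_0$ be the sound velocity at the centre of the cloud, so that $c_0^2=gn(0)$ in Gross-Pitaevskii (GP) theory, and define

$$
\kappa_i=\sqrt{\omega_i^2+c_0^4}-c_0^2>0 . \tag{2}
$$

The following results hold for every $N$.

- **Surface modes.** In an axisymmetric trap of any aspect ratio, every mode with azimuthal quantum number $\pm\ell$, $\ell\ge1$, satisfies
$$
\omega^2\ge \ell\,\omega_\perp^2+\ell(\ell-1)\,\kappa_\perp^2 . \tag{3}
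$$
In a spherical trap this covers every mode of angular momentum $\ell$.

- **Scissors modes.** In any triaxial trap, every mode that is odd in each coordinate of a set $I\subset\{x,y,z\}$ satisfies
$$
\omega^2\ge\sum_{i\in I}\omega_i^2+2\sum_{i<j\in I}\kappa_i\kappa_j . \tag{4}
$$
The scissors mode is the case $I=\{x,y\}$.

- **Moment of inertia.** For $\omega_x\neq\omega_y$,
$$
\frac{\Theta}{\Theta_{rig}}\le\left(\frac{\omega_x^2-\omega_y^2}{\omega_x^2+\omega_y^2+2\kappa_x\kappa_y}\right)^2<\epsilon^2 . \tag{5}
$$

The proofs write the energy of an oscillation as a sum of squares weighted by the curvature of $-\ln n$. For (3), the key step is to generate the density fluctuation with a rotational displacement instead of the physical, irrotational one.

## B. Equations for small oscillations

Consider

$$
i\partial_t\Psi=\left[-\tfrac12\nabla^2+V+f(|\Psi|^2)\right]\Psi,\qquad V=\tfrac12\sum_i\omega_i^2x_i^2 .
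$$

The GP equation has $f(n)=gn$ with $g>0$. We allow any finite sum of positive powers of $n$ with positive coefficients, which includes the Lee-Huang-Yang term. The local sound velocity and pressure are given by $c^2=nf'(n)=dP/dn$, with $P(0)=0$. Both $P$ and $nc^2-P$ are nonnegative.

The ground state density $n=e^{-U}$ is unique, smooth and positive. It vanishes at infinity and has the symmetries of the trap. It obeys

$$
\tfrac14\nabla^2U-\tfrac18|\nabla U|^2+V+f=\mu . \tag{6}
$$

Subscripts on $U,V,P,f,\phi,h$ denote spatial derivatives, as do indices after a comma. Repeated tensor indices are summed. We write $(h,h')=\int n\,\bar h h'$ and $\|h\|^2=(h,h)$. The adjoint of $\partial_i$ is $D_i=-\partial_i+U_i$, and we put $A=D_i\partial_i$.

Differentiating (6) once and twice gives

$$
(c^2+\tfrac14A)U_i=V_i,\qquad \tfrac14(AU_{ij}+U_{ik}U_{jk})=V_{ij}+f_{ij}. \tag{7}
$$

The first relation is the force balance $nV_i=-\partial_j\Pi_{ij}$. For a vector field $\mathbf F$ it yields the virial identity

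$$
\int n\,\mathbf F\cdot\nabla V=\int\Pi_{ij}F_{i,j},\qquad \Pi_{ij}=P\delta_{ij}+\tfrac n4U_{ij}. \tag{8}
$$

The linearized equations for the phase $\phi$ and the density are $\partial_t\delta n=nA\phi$ and $\partial_t\phi=-(c^2+\frac14A)(\delta n/n)$. A normal mode therefore solves $(c^2+\frac14A)A\phi=\omega^2\phi$, which is the Bogoliubov problem without further approximation. We exclude the constant solution. With $a=A\phi$,

$$
\omega^2=\frac{\mathcal E}{\|\nabla\phi\|^2},\qquad \mathcal E=\int n\left(c^2|a|^2+\tfrac14|\nabla a|^2\right). \tag{9}
$$

The lowest frequency in a symmetry class is obtained by minimizing this ratio.

We also need the behaviour at infinity. Outside a large ball, $\exp(-\frac s2\sum\omega_ix_i^2)$ is a supersolution of the linear equation obeyed by $\sqrt n$ if $0<s<1$, and a subsolution if $s>1$. By comparison,

$$
U=\sum_i\omega_ix_i^2+o(|\mathbf x|^2). \tag{10}
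$$

Harnack's inequality and interior estimates on balls of radius $(1+|\mathbf x|)^{-1}$ show that all derivatives of $U$ grow at most polynomially.

Call $h$ admissible if $\sqrt n\,h$ is a Schwartz function. This class is preserved by $\partial_i$ and $D_i$. Standard elliptic theory for harmonic confinement shows that it contains the normal modes and the solutions of the linear equations used below. No integration by parts will therefore produce a term at infinity.

## C. Shape of the ground state

Lieb, Seiringer and Yngvason proved that the GP ground state is log-concave [10]. We need the quantitative statement

$$
(U_{ij})\ \ge\ 2\,\mathrm{diag}(\kappa_x,\kappa_y,\kappa_z). \tag{11}
$$

The proof uses Korevaar's concavity maximum principle [11]. For now define $c_0^2=\max c^2$ in (2), so that $\omega_i^2=\kappa_i^2+2c_0^2\kappa_i$. It suffices to show that

$$
C(\mathbf p,\mathbf q)=2U(\mathbf p)-U(\mathbf p+\mathbf q)-U(\mathbf p-\mathbf q)+2\sum_i\kappa_iq_i^2
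$$

is nowhere positive.

Suppose otherwise. By (10) and $\kappa_i<\omega_i$, the function $C-\varepsilon U(\mathbf p)$ attains a maximum for each $\varepsilon>0$. Since $U$ is bounded below, $C\ge\gamma>0$ at this maximum, with $\gamma$ independent of small $\varepsilon$.

Put $t=1-\varepsilon/2$ and $[h]=h(\mathbf p+\mathbf q)+h(\mathbf p-\mathbf q)-2t\,h(\mathbf p)$. At the maximum, $U_i(\mathbf p\pm\mathbf q)=tU_i(\mathbf p)\pm2\kappa_iq_i$, and the Laplacian in $\mathbf p$ is nonpositive. Hence

$$
[\nabla^2U]\ge0,\qquad [\,|\nabla U|^2]\le8\sum_i\kappa_i^2q_i^2,\qquad [V]=\varepsilon V(\mathbf p)+\sum_i\omega_i^2q_i^2 .
$$

As a function of $U$, $f(e^{-U})$ is positive and convex, with derivative $-c^2$. Thus $[f]\ge c^2(\mathbf p)\,(C-2\sum\kappa_iq_i^2)$. Applying the bracket to (6) gives

$$
\varepsilon\,(\mu-V(\mathbf p))\ge c^2(\mathbf p)\,C+\sum_i\left(\omega_i^2-\kappa_i^2-2c^2(\mathbf p)\kappa_i\right)q_i^2\ge\gamma\,c^2(\mathbf p).
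$$

So $\mathbf p$ lies in the compact set $V\le\mu$, on which $c^2$ has a positive minimum. Letting $\varepsilon\to0$ gives a contradiction. This proves (11), and shows that $n$ and $c$ are largest at the origin.

The ratios $\theta_i=U_i/(2x_i)$ satisfy

$$
\kappa_i\le\theta_i<\omega_i\qquad(x_i\ne0). \tag{12}
$$

The lower bound follows from (11) and reflection symmetry. For the upper bound, (7) shows that $v=2\omega_ix_i-U_i$ solves

$$
(\tfrac14A+c^2+\tfrac12\omega_i)\,v=2\omega_ic^2x_i .
$$

Testing with the negative part of $v$ in the half space $x_i>0$ gives $v\ge0$ there. An interior zero would be a minimum, with $Av\le0$, which the equation excludes.

## D. Energy of a displacement

Let $\boldsymbol\xi$ be any admissible complex field with $D_i\xi_i=a$. It need not be a gradient. Since $\|\nabla\phi\|^2=(\phi,a)=(\nabla\phi,\boldsymbol\xi)$,

$$
\|\nabla\phi\|\le\|\boldsymbol\xi\|. \tag{13}
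$$

With $d=\mathrm{div}\,\boldsymbol\xi$, the energy is

$$
\mathcal E=\int\Big[nV_{ij}\bar\xi_i\xi_j+P\,\bar\xi_{i,j}\xi_{j,i}+(nc^2-P)|d|^2+\tfrac n4\bar\xi_{i,jk}\xi_{j,ik}+\tfrac n4U_{ij}T_{ij}\Big], \tag{14}
$$

where

$$
T_{ij}=\mathrm{Re}\left(\bar\xi_{i,k}\xi_{j,k}+\bar\xi_{k,i}\xi_{j,k}+\bar\xi_{k,j}\xi_{i,k}\right).
$$

This is a second variation of the kind used for cubic sum rules [2] and for displacement convexity [12]. We derive it by the Bochner commutation method [13].

From $[\partial_j,D_i]=U_{ij}$, any admissible field $\boldsymbol\zeta$ satisfies

$$
\|D_i\zeta_i\|^2=\int n\,(\bar\zeta_{i,j}\zeta_{j,i}+U_{ij}\bar\zeta_i\zeta_j).
$$

The same commutator gives $\partial_ka=D_i\xi_{i,k}+U_{jk}\xi_j$. On squaring, the cross term is

$$
2\,\mathrm{Re}\,(\xi_{i,k},\partial_i(U_{jk}\xi_j))=\int n\left[2\,\mathrm{Re}\,U_{jk}\bar\xi_{i,k}\xi_{j,i}+(AU_{ij})\bar\xi_i\xi_j\right].
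$$

Adding the two squares and using (7), we obtain

$$
\tfrac14\|\nabla a\|^2=\int n\left[\tfrac14\bar\xi_{i,jk}\xi_{j,ik}+\tfrac14U_{ij}T_{ij}+(V_{ij}+f_{ij})\bar\xi_i\xi_j\right].
$$

For the interaction term, use $P_i=-nc^2U_i$, $P_{ij}=nf_{ij}+nc^2U_iU_j$ and $a=U_i\xi_i-d$. Integration by parts gives

$$
\begin{aligned}
\int P\,(\bar\xi_{i,j}\xi_{j,i}-|d|^2)&=\int(P_{ij}\bar\xi_i\xi_j+2\,\mathrm{Re}\,\bar d\,P_i\xi_i)\\
&=\int n\left[f_{ij}\bar\xi_i\xi_j+c^2(|a|^2-|d|^2)\right].
\end{aligned}
$$

When the last two formulas are combined, $f_{ij}$ cancels and (14) follows.

## E. Surface excitations

We prove (3) for $\ell\ge2$. The case $\ell=1$ is contained in (4), and negative azimuthal numbers follow by complex conjugation.

Use cylindrical coordinates $(r,\varphi,z)$, and put $\partial_\pm=\partial_x\pm i\partial_y$ and $b=U_r/r\ge2\kappa_\perp$. Say that $h=\hat h(r,z)e^{ik\varphi}$, with $\hat h$ real, has winding $k$. Then $\partial_\pm h$ has winding $k\pm1$ and profile $\hat h_r\mp Y_h$, where $Y_h=k\hat h/r$.

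For $k\ge0$, a radial integration by parts gives

$$
2\|\nabla h\|^2\ge\|\partial_-h\|^2\ge\|\partial_-h\|^2-\|\partial_+h\|^2=2k\int nb|h|^2\ge4k\kappa_\perp\|h\|^2. \tag{15}
$$

For $k\ge1$, the choice $\mathbf F=(x,y,0)\,\hat h^2/r^2$ in (8) gives

$$
k\omega_\perp^2\|h\|^2=\int\Big\{2P\hat h_rY_h+\frac n4\Big[U_{rr}\Big(2\hat h_rY_h-\frac{Y_h^2}{k}\Big)+2U_{rz}\hat h_zY_h+b\frac{Y_h^2}{k}\Big]\Big\}. \tag{16}
$$

**The displacement.** Let $\phi$ be a mode of winding $\ell$. Its profile can be taken real because the mode equation has real coefficients. The operator $A+\ell b$ is strictly positive, so $(A+\ell b)\psi=a$ has an admissible solution of winding $\ell$. Choose

$$
\boldsymbol\xi=(u,\ iu,\ w),\qquad u=\partial_-\psi,\quad w=\partial_z\psi . \tag{17}
$$

Then $\mathrm{div}\,\boldsymbol\xi=\nabla^2\psi$ and $\boldsymbol\xi\cdot\nabla U=\nabla\psi\cdot\nabla U+\ell b\psi$, so $D_i\xi_i=a$ as required. The functions $u$ and $w$ have windings $\ell-1$ and $\ell$, and $\|\boldsymbol\xi\|^2=2\|u\|^2+\|w\|^2$.

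The integrand of (14) is axisymmetric, so we evaluate it at $\varphi=0$. There $U_{xx}=U_{rr}$, $U_{xz}=U_{rz}$, $U_{yy}=b$ and $U_{xy}=U_{yz}=0$. Write $\nabla u=(X,iY,Z)$ and $\nabla w=(X',iY',Z')$, with real entries $X,\dots,Z'$. Then

$$
(\xi_{i,j})=\begin{pmatrix}X&iY&Z\\ iX&-Y&iZ\\ X'&iY'&Z'\end{pmatrix},\qquad Z=X'+Y'. \tag{18}
$$

The constraint expresses $\partial_zu=\partial_-w$. From (18),

$$
\begin{aligned}
T_{xx}&=3X^2+2XY+Y^2+Z^2+2X'Z,\\
T_{yy}&=X^2+2XY+3Y^2+Z^2+2Y'Z,\\
T_{zz}&=X'^2+Y'^2+2Z^2+3Z'^2,\\
T_{xz}&=XX'+YY'+(2X+Y)Z+(2Z+X')Z',
\end{aligned}
$$

and

$$
\bar\xi_{i,j}\xi_{j,i}=|\partial_-u|^2+2|\partial_-w|^2+|\partial_zw|^2=(X+Y)^2+2Z^2+Z'^2 .
$$

**The second derivatives.** The first equality in the last line uses only the form $(u,iu,w)$ and the constraint. It therefore applies to each field $\partial_k\boldsymbol\xi$. Together with $2|\nabla h|^2\ge|\partial_+h|^2+|\partial_-h|^2$ and (15), it gives

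$$
\begin{aligned}
\int n\,\bar\xi_{i,jk}\xi_{j,ik}&\ge\|\nabla\partial_-u\|^2+\|\partial_-\partial_-w\|^2+\|\partial_-\partial_+w\|^2\\
&\ge\int nb\left[(\ell-2)(X+Y)^2+2(\ell-1)Z^2+2(\ell+1)(X'-Y')^2\right]\\
&\ge\int nb\left[(\ell-2)(X+Y)^2+(2\ell-3)Z^2+2Y'^2\right].
\end{aligned} \tag{19}
$$

The last step uses $Z^2+(X'-Y')^2\ge2Y'^2$.

**The sum of squares.** The trap term of (14) is at least $2\omega_\perp^2\|u\|^2$. The rest of $\ell\omega_\perp^2\|\boldsymbol\xi\|^2$ equals twice (16) for $u$ plus (16) for $w$. Subtracting these, dropping the $|d|^2$ term and inserting (19), we find

$$
\begin{aligned}
\mathcal E-\ell\omega_\perp^2\|\boldsymbol\xi\|^2\ge{}&\int P\left[(X-Y)^2+Z'^2+2Z^2-2X'Y'\right]\\
&+\frac14\int n\left[U_{rr}M_{11}+2U_{rz}M_{12}+U_{zz}M_{22}+b\Lambda\right].
\end{aligned} \tag{20}
$$

The first integrand is nonnegative because $4X'Y'\le Z^2$. Using $Z=X'+Y'$, the coefficients in the second are

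$$
\begin{aligned}
M_{11}&=2X^2+(X-Y)^2+Z^2+2X'^2+\frac{2Y^2}{\ell-1}+\frac{Y'^2}{\ell},\\
M_{12}&=2XZ+(X-Y)X'+ZZ'+2X'Z',\\
M_{22}&=2Z^2+X'^2+3Z'^2+Y'^2,\\
\Lambda&=(\ell-1)(X+Y)^2+\frac{2(\ell-2)}{\ell-1}Y^2+(2\ell-3)Z^2+(Z+Y')^2+\frac{\ell-1}{\ell}Y'^2 .
\end{aligned}
$$

Clearly $\Lambda\ge0$. The symmetric matrix $M$ is also nonnegative, since its quadratic form on $(\alpha,\beta)$ is

$$
\begin{aligned}
&2(\alpha X+\beta Z)^2+\big(\alpha(X-Y)+\beta X'\big)^2+(\alpha Z+\beta Z')^2+2(\alpha X'+\beta Z')^2\\
&\qquad+\alpha^2\Big(\frac{2Y^2}{\ell-1}+\frac{Y'^2}{\ell}\Big)+\beta^2Y'^2 .
\end{aligned}
$$

By (11), the second bracket in (20) is therefore at least $2\kappa_\perp(M_{11}+\Lambda)$. Since $2X^2+2Y^2\ge(X+Y)^2$,

$$
M_{11}+\Lambda\ge\ell(X+Y)^2+2(\ell-1)Z^2 .
$$

A last application of (15) gives

$$
\begin{aligned}
\mathcal E-\ell\omega_\perp^2\|\boldsymbol\xi\|^2&\ge\frac{\kappa_\perp}{2}\left[\ell\|\partial_-u\|^2+2(\ell-1)\|\partial_-w\|^2\right]\\
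&\ge\ell(\ell-1)\kappa_\perp^2\left(2\|u\|^2+4\|w\|^2\right)\ge\ell(\ell-1)\kappa_\perp^2\|\boldsymbol\xi\|^2 .
\end{aligned}
$$

With (9) and (13), this proves (3).

## F. Scissors modes

In a triaxial trap we take $\phi$ real and $\boldsymbol\xi=\nabla\phi$. Equation (14) becomes

$$
\mathcal E=\sum_i\left[\omega_i^2\|\phi_i\|^2+B(\phi_i)\right]+\int(nc^2-P)(\nabla^2\phi)^2, \tag{21}
$$

$$
B(h)=\int\left[P|\nabla h|^2+\tfrac34nU_{jk}h_jh_k+\tfrac14n\,h_{jk}h_{jk}\right].
$$

In the rest of this section all sums are explicit. By (11), $\Pi=\mathrm{diag}(P+\frac12n\kappa_k)+K$ with $K\ge0$. Write $\Pi[\cdot]$ and $K[\cdot]$ for the associated quadratic forms.

If $h$ is odd in $x_j$, the field $\mathbf F=\mathbf e_jh^2/x_j$ in (8) gives

$$
\omega_j^2\|h\|^2=\int\left(\Pi[\nabla h]-\Pi[\nabla h-\mathbf e_jh/x_j]\right)\le\int\left[(P+\tfrac12n\kappa_j)h_j^2+K[\nabla h]\right]. \tag{22}
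$$

Also $h_j^2\ge\partial_j(h^2/x_j)$, so (12) implies

$$
\|h_j\|^2\ge2\kappa_j\|h\|^2 . \tag{23}
$$

The form $B$ contains $K$ with coefficient 3, so (22) can be used for up to three directions at once. If $h$ is odd in each coordinate of a set $J$, we obtain

$$
B(h)\ge\sum_{j\in J}\omega_j^2\|h\|^2+\sum_k\kappa_k\|h_k\|^2+2\sum_{j<k\in J}\kappa_j\kappa_k\|h\|^2 .
$$

The last term comes from applying (23) twice to the mixed derivatives.

Now let $\phi$ be odd in the coordinates of $I$. Then $\phi_i$ is odd in those of $J=I\setminus\{i\}$. Exchanging indices and using (23),

$$
\sum_{i,k}\kappa_k\|\phi_{ik}\|^2=\sum_i\kappa_i\|\nabla\phi_i\|^2\ge2\sum_i\sum_{j\in I\setminus\{i\}}\kappa_i\kappa_j\|\phi_i\|^2 .
$$

In the resulting lower bound for (21), the coefficient of $\|\phi_i\|^2$ is the right side of (4) for the set $I\cup\{i\}$. This is at least its value for $I$. Thus (4) holds for the ratio (9), for every admissible $\phi$ with these parities.

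The same tools apply to modes even in all three coordinates. Take $f=gn$, so that $nc^2-P=P$. For $\lambda\le4\min\omega_i^2$, put $t_i=\max(0,\lambda/\omega_i^2-1)\le3$. Since $\phi_i$ is odd in $x_i$, (21) and (22) give

$$
\mathcal E-\lambda\|\nabla\phi\|^2\ge\int P\Big[\sum_i(1-t_i)\phi_{ii}^2+\Big(\sum_i\phi_{ii}\Big)^2\Big].
$$

There are two useful cases.

i) Let $\lambda_{HD}$ be the smallest eigenvalue of the matrix $2\omega_i^2\delta_{ij}+\omega_i\omega_j$, which is the squared frequency of the lowest hydrodynamic shape oscillation. If $\lambda_{HD}\ge\max\omega_i^2$, the bracket is nonnegative for $\lambda=\lambda_{HD}$. Hence $\omega^2\ge\lambda_{HD}$ for all $N$.

ii) If $\omega_x^2,\omega_y^2\ge\frac73\omega_z^2$, take $\lambda=\frac73\omega_z^2$. The bracket is $\phi_{xx}^2+\phi_{yy}^2+(\nabla^2\phi)^2-\frac13\phi_{zz}^2$, which is nonnegative by the Schwarz inequality. Hence $\omega\ge\sqrt{7/3}\,\omega_z$.

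## G. Sharpness of the bounds

For the ideal gas, $\kappa_i=\omega_i$ and (3) and (4) are equalities for the lowest modes. For the opposite limit we combine (12) with sum rule upper bounds, following [2]. Let $\omega_\ell$ be the lowest frequency of winding $\ell\ge2$, and $\omega_{sc}$ the lowest frequency odd in $x$ and $y$. Angular brackets denote averages with weight $n/N$.

Equation (8) with $\mathbf F=x_i\mathbf e_i$, together with $\langle x_i^2\theta_i\rangle=\frac12$, gives

$$
\omega_i^2\langle x_i^2\rangle=\frac1N\int P+k_i,\qquad k_i=\langle x_i^2\theta_i^2\rangle<\frac{\omega_i}{2}. \tag{24}
$$

As $N\to\infty$, $N^{-1}\int P$ diverges. Otherwise, along some sequence, (24) would keep half the atoms in a fixed ball, and Jensen's inequality would force the divergence. Hence each $\langle x_i^2\rangle\to\infty$.

For the surface modes take $\phi=(x+iy)^\ell$. Then $a=\ell b\phi$, and (7) gives

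$$
(c^2+\tfrac14A)(b\phi)=\left[\omega_\perp^2-\frac{\ell-1}{4nbr}\,\partial_r(nb^2)\right]\phi .
$$

Insert this in (9) and integrate by parts, using $b=2\theta_\perp$ and $\langle r^{2k}\theta_\perp\rangle=k\langle r^{2k-2}\rangle$ for $k\ge1$. The result is

$$
\omega_\ell^2\le\ell\omega_\perp^2+\ell(\ell-1)\frac{\langle r^{2\ell-2}\theta_\perp^2\rangle}{\langle r^{2\ell-2}\rangle}.
$$

By (12) the last ratio is less than $\omega_\perp^2$. It is also at most

$$
(\ell-1)\,\omega_\perp\frac{\langle r^{2\ell-4}\rangle}{\langle r^{2\ell-2}\rangle}\le\frac{(\ell-1)\,\omega_\perp}{\langle r^2\rangle}\to0 .
$$

For the scissors mode take $\phi=xy$. Equations (21) and (24) give

$$
\omega_{sc}^2\le\omega_x^2+\omega_y^2+\frac{2(k_x+k_y)}{\langle x^2+y^2\rangle}.
$$

The last term vanishes as $N\to\infty$. It is always less than $2\omega_x\omega_y$, because $k_x<\omega_x/2<\omega_x\omega_y\langle y^2\rangle$ and likewise for $k_y$.

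For every interacting condensate we therefore have

$$
\sqrt\ell\,\omega_\perp<\omega_\ell<\ell\,\omega_\perp,\qquad \sqrt{\omega_x^2+\omega_y^2}<\omega_{sc}<\omega_x+\omega_y, \tag{25}
$$

and both frequencies converge to the lower endpoints as $N\to\infty$.

## H. Moment of inertia

Let $\omega_x>\omega_y$. A slow rotation at angular velocity $\Omega$ induces the phase $\Omega\chi$. The continuity equation in the rotating frame gives

$$
A\chi=a=\partial_\varphi U,\qquad \Theta=\|\nabla\chi\|^2,\qquad \Theta_{rig}=\|\nabla(xy)\|^2 .
$$

The function $\chi$ is odd in $x$ and $y$. We use the link between rotation and the quadrupole response found in [3,14]. Here it follows by differentiating (6) in $\varphi$:

$$
(c^2+\tfrac14A)\,a=(\omega_y^2-\omega_x^2)\,xy .
$$

With $\delta=\langle y^2-x^2\rangle/\langle x^2+y^2\rangle$, integration by parts gives

$$
(\nabla\chi,\nabla(xy))=(a,xy)=-\delta\,\Theta_{rig},\qquad \mathcal E=(\omega_x^2-\omega_y^2)\,\delta\,\Theta_{rig}.
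$$

The Schwarz inequality applied to the first relation gives the familiar variational lower bound on $\Theta$. Section F, applied to $\phi=\chi$, turns the second into an upper bound:

$$
\delta^2\le\frac{\Theta}{\Theta_{rig}}\le\delta\,\bar\epsilon,\qquad \bar\epsilon=\frac{\omega_x^2-\omega_y^2}{\omega_x^2+\omega_y^2+2\kappa_x\kappa_y}. \tag{26}
$$

It follows that $0\le\delta\le\bar\epsilon<\epsilon$, which proves (5). The two expressions $\delta^2\Theta_{rig}$ and $\epsilon^2\Theta_{rig}$, which coincide in hydrodynamics, thus enclose the exact value at every $N$.

For the ideal gas $\delta=\bar\epsilon$. For $N\to\infty$, (24) gives $\delta\to\epsilon$. The bound (5) is therefore exact in both limits.

## I. Stability in a rotating trap

In an axisymmetric trap, all excitations of the vortex-free state keep a positive energy in the rotating frame when $|\Omega|<\Omega_L=\inf_{\ell\ge1}\omega_\ell/\ell$. The bound (3) leads to an explicit lower bound on $\Omega_L$.

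For $h$ of winding $\ell$, the quantity $\frac12\int n(\hat h_r^2+\hat h_z^2)$ is nonnegative. By the ground state equation it also equals $\int[\frac12|\nabla(\sqrt n\,\hat h)|^2+n(V+f-\mu)\hat h^2]$. For $0\le s\le1$ we therefore have

$$
\tfrac12\|\nabla h\|^2\ge\int n\left[\frac{\ell^2}{2r^2}+s^2(V-\mu)\right]|h|^2\ge e\,\|h\|^2,\qquad e=s\ell\omega_\perp-s^2\mu .
$$

Choose $s=\min(1,\ell\omega_\perp/2\mu)$. Then $A\ge2e>0$ in this sector, and (9) gives $\omega_\ell\ge e$.

If $s=1$, this yields $\omega_\ell/\ell\ge\omega_\perp/2$. Otherwise $\omega_\ell/\ell\ge\ell\omega_\perp^2/4\mu$, while (3) gives $\omega_\ell/\ell\ge\omega_\perp/\sqrt\ell$. Taking the geometric mean with weights $\frac13$ and $\frac23$ eliminates $\ell$:

$$
\Omega_L\ge\omega_\perp\min\left\{\frac12,\ \Big(\frac{\omega_\perp}{4\mu}\Big)^{1/3}\right\}. \tag{27}
$$

This holds for every $N$ and has the same dependence on $\mu$ as Anglin's large-$N$ estimate [15]. For large $\mu$ it far exceeds the angular velocity, of order $(\omega_\perp^2/\mu)\ln(\mu/\omega_\perp)$, at which a vortex first lowers the energy [1].

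## J. Conclusions

Quantum pressure always raises the surface and scissors frequencies above their hydrodynamic values, and always lowers the moment of inertia below $\epsilon^2\Theta_{rig}$. These statements are exact within zero-temperature mean field theory, for all the equations of state of Section B. A measured violation would therefore have to come from effects outside that theory, such as anharmonicity, temperature or long-range forces.

The lower bound cannot hold for the whole hydrodynamic spectrum, since the monopole frequency in a spherical trap lies below $\sqrt5\,\omega_{ho}$ [2]. Two natural cases remain unproved here. One is the family $z(x+iy)^m$ with $m\ge3$ in nonspherical traps. The other is the axial mode of a long cigar, for which I obtain $\sqrt{7/3}\,\omega_z$ rather than the hydrodynamic value $\sqrt{5/2}\,\omega_z$.
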